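\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{nota}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\SO{\operatorname{SO}}
\newcommand\tr{\operatorname{tr}}
\newcommand\so{\mathfrak{so}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\iso{\mathfrak{i}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cP{\mathcal{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\renewcommand\theenumi{\roman{enumi}}

\begin{document}

\title[The skew-torsion holonomy theorem]{An elementary proof of the skew-torsion holonomy theorem}
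\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the skew-torsion holonomy theorem of Nagy and Olmos--Reggiani. It uses linear algebra and three textbook facts about compact simple Lie algebras. It needs no curvature tensors, no holonomy theorem of Berger or Simons, no classification and no induction, and it treats transitive and non-transitive groups together. The same lemmas give a short proof that the canonical connection of a compact, locally irreducible, naturally reductive space is unique, except for spheres, real projective spaces and simple Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

A naturally reductive space carries, besides its Levi-Civita connection, a canonical connection, which is metric and has totally skew torsion. This connection is built from a presentation of the space as a quotient of Lie groups, and one may ask whether it depends on the presentation. Olmos and Reggiani answered this question as follows, and used the answer to determine isometry groups.

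\begin{teo}[{\cite[Theorem 1.2]{OR}}]\label{unique}
If a compact, locally irreducible Riemannian manifold has two different naturally reductive canonical connections, then it is isometric to a sphere, to a real projective space, or to a compact simple Lie group with a bi-invariant metric.
\end{teo}

Behind this result there is an algebraic theorem, which is our main subject. Following \cite{OR}, a \emph{skew-torsion holonomy system} $[V,\Theta,G]$ consists of a Euclidean space $V$, a connected Lie subgroup $G\subset \SO(V)$ and a linear map $\Theta\colon V\to\Lie(G)$ for which $\langle\Theta_xy,z\rangle$ is a $3$-form. The system is called \emph{irreducible} if $G$ is irreducible on $V$, \emph{transitive} if $G$ is transitive on the unit sphere, and \emph{symmetric} if $G$ fixes $\Theta$.

\begin{teo}[Skew-torsion holonomy theorem; \cite{N}, {\cite[Theorem 1.4]{OR}}]\label{main}
An irreducible skew-torsion holonomy system $[V,\Theta,G]$ with $\Theta\neq0$ and $G\neq\SO(V)$ is symmetric and is not transitive. Furthermore:
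\begin{enumerate}
\item the product $[x,y]=\Theta_xy$ makes $V$ a simple Lie algebra of rank at least $2$, whose inner product is invariant;
\item $G$ is the adjoint group of this Lie algebra;
\item every totally skew $1$-form on $V$ with values in $\Lie(G)$ is a multiple of $\Theta$.
\end{enumerate}
\end{teo}

The earlier proofs rest on substantial theories. Agricola and Friedrich \cite{AF} began the study of the problem and excluded most of the transitive groups individually. Nagy \cite{N} associates a curvature tensor with $\Theta$, applies the description of spaces of curvature tensors in \cite{CS}, and goes through Berger's list. The proof in \cite{OR} avoids classifications. For non-transitive groups it adapts Olmos' proof \cite{O} of Simons' theorem \cite{S}, which uses normal holonomy. For transitive groups it is an induction with several cases, involving a splitting theorem for homogeneous spaces, isoparametric submanifolds and a characterization of symmetric spaces by flats. The complex analogue of the problem, for arbitrary irreducible linear Lie algebras, was solved by Galaev \cite{G} using Kac's classification of graded Lie superalgebras \cite{Ka}.

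Our proof has three steps. Among all the non-zero $3$-forms with values in $\fg=\Lie(G)$ we choose one, $T$, whose kernel has the largest dimension.
\begin{enumerate}
\item[(a)] This choice forces $T$ to be a simple Lie bracket on the orthogonal complement of its kernel (Lemma \ref{bracket}).
\item[(b)] If the kernel is not zero, the Casimir operator of this bracket shows that $\fg=\so(V)$ (Proposition \ref{dichotomy}).
\item[(c)] If the kernel is zero, then \emph{every} non-zero form with values in $\fg$ is a simple Lie bracket on $V$. A comparison of the eigenvalues of a single operator shows that these brackets are all proportional (Proposition \ref{line}).
\end{enumerate}

Some ingredients are borrowed. Step (a) uses the form $T_x\cdot T$, which takes values in $\fg$ and has $x$ in its kernel. This observation is in \cite[Section 3]{OR} and in \cite[Section 3]{N}. Nagy obtains the Jacobi identity from it, after using curvature to show that kernels vanish. The formula used in (b) is the degree two case of a classical computation of the Casimir operator on the exterior algebra; see Kostant \cite{K2}. What we believe to be new is the choice of a form with maximal kernel, the use of the Casimir operator to split $\fg$, and the argument for (c).

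Theorem \ref{main} is proved in Sections 2--4. In Section 5 we deduce Theorem \ref{unique}, without the splitting theorem or the appendix of \cite{OR}. No result of the papers above is assumed.

\section{Preliminaries and basic facts}

Let $V$ be a Euclidean space and let $\fg\subset\so(V)$ be a subalgebra, not necessarily irreducible. We regard a $3$-form $T$ as a linear map $x\mapsto T_x$ from $V$ to $\so(V)$ such that $T_xx=0$, by writing $T(x,y,z)=\langle T_xy,z\rangle$. Put
\[
\cP=\cP(\fg)=\{T\in\Lambda^3V: T_x\in\fg\text{ for all }x\in V\},\qquad \ker T=\{x: T_x=0\}.
\]
The natural action of $A\in\so(V)$ on $3$-forms is skew-symmetric and is given by
\begin{equation}\label{action}
(A\cdot T)_x=[A,T_x]-T_{Ax}.
\end{equation}
Hence $\cP$ is a $\fg$-module. The equation $A\cdot T=0$ means that $A$ is a derivation of the product $(x,y)\mapsto T_xy$. In particular, this product is a Lie bracket if and only if $T_x\cdot T=0$ for all $x$.

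We identify $\Lambda^2V$ with $\so(V)$ by $(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x$. Then $[A,x\wedge y]=Ax\wedge y+x\wedge Ay$.

We use the following standard facts about a real simple Lie algebra $W$ with an invariant inner product.
\begin{enumerate}
\item[(F1)] Every derivation of $W$ is inner.
\item[(F2)] Every endomorphism of $W$ commuting with $\ad(W)$ is a real scalar.
\item[(F3)] If $\dim W>3$, then $W$ has rank at least $2$. So it has two linearly independent roots, and for a generic $y$ in a maximal abelian subalgebra $\ad y$ has at least two distinct eigenvalues $i\beta$ with $\beta>0$.
\end{enumerate}

\section{Forms with maximal kernel}

In this section we assume that $\cP\neq0$. We fix a non-zero $T\in\cP$ for which $\dim\ker T$ is as large as possible, and we put
\[
[x,y]=T_xy,\qquad W=(\ker T)^\perp,\qquad \fh=\{T_x:x\in V\}\subset\fg .
\]

\begin{lema}\label{bracket}
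The product $[x,y]$ is a Lie bracket on $V$, with centre $\ker T$, and $W$ is a simple ideal.
\end{lema}

\begin{proof}
Let $x\notin\ker T$. The form $T_x\cdot T$ belongs to $\cP$, and by \eqref{action}
\[
(T_x\cdot T)_z=[T_x,T_z]-T_{T_xz}.
\]
This vanishes for $z=x$. It also vanishes for $z\in\ker T$, since then $T_xz=-T_zx=0$. So the kernel of $T_x\cdot T$ is strictly larger than that of $T$, and therefore $T_x\cdot T=0$. The same equation is trivial for $x\in\ker T$. This is the Jacobi identity.

The inner product is invariant, so the orthogonal complement of an ideal is an ideal. In particular $W$ is an ideal, and it is not abelian because $T\neq0$. Let $J\neq0$ be an ideal of $W$, hence of $V$, and let $\pi$ be the orthogonal projection onto $J$. Since $[J,J^\perp]=0$, the map $S_x=T_{\pi x}$ satisfies $S_xx=0$. So $S$ is a non-zero element of $\cP$, with kernel $J^\perp$. The choice of $T$ gives $J=W$.
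\end{proof}

Thus $\fh$ is a subalgebra of $\fg$ which acts on $W$ by the adjoint representation and annihilates $W^\perp$. Let $\Pi$ be the orthogonal projection onto $W$, let $(e_j)$ be an orthonormal basis of $V$, and write $T_j=T_{e_j}$. The operator $-\sum_jT_j^2$ represents minus the Killing form, so it commutes with $\fh$. By (F2),
\begin{equation}\label{c}
-\sum_jT_j^2=c\,\Pi\qquad\text{for some }c>0.
\end{equation}
Let $\cC(A)=-\sum_j[T_j,[T_j,A]]$ be the Casimir operator of $\fh$ on $\so(V)$.

\begin{lema}\label{casimir}
For every $A\in\so(V)$ we have $\cC(A)-c\,(\Pi A+A\Pi)\in\fh$.
\end{lema}

\begin{proof}
By \eqref{c}, the difference is $2\sum_jT_jAT_j$. We may assume that $A=x\wedge y$. Since $\langle x,T_jz\rangle=\langle e_j,[z,x]\rangle$, the Jacobi identity gives
\begin{align*}
\sum_jT_jAT_jz&=\sum_j\big(\langle x,T_jz\rangle T_jy-\langle y,T_jz\rangle T_jx\big)\\
&=[[z,x],y]-[[z,y],x]=-T_{[x,y]}z.\qedhere
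\end{align*}
\end{proof}

\begin{prop}\label{dichotomy}
Either $W$ is $\fg$-invariant, or there is a $\fg$-invariant subspace $E\supsetneq W$ such that $\fg$ contains $\so(E)=\Lambda^2E$.
\end{prop}

\begin{proof}
Since $\fh\subset\fg$, the operator $\cC$ preserves $\fg$. By Lemma \ref{casimir}, so does $A\mapsto\Pi A+A\Pi$. The eigenspaces of the latter, for the eigenvalues $2$, $1$ and $0$, are $\Lambda^2W$, $W\wedge W^\perp$ and $\Lambda^2W^\perp$. Hence $\fg=\fg_2\oplus\fg_1\oplus\fg_0$, where the summands are the intersections of $\fg$ with these three spaces.

Now $\fg_1$ is an $\fh$-submodule of $W\wedge W^\perp\simeq W\otimes W^\perp$, which is a sum of copies of $W$. By (F2), every equivariant map $W\to W\wedge W^\perp$ has the form $w\mapsto w\wedge u$. Therefore $\fg_1=W\wedge U$ for some subspace $U\subset W^\perp$.

The space $E=W\oplus U$ is clearly invariant under $\fg_2$ and $\fg_1$. It is also invariant under $\fg_0$: if $A\in\fg_0$, $w\in W$ and $u\in U$, then $w\wedge Au=[A,w\wedge u]\in\fg_1$, and so $Au\in U$. If $U=0$, we are in the first case. If $U\neq0$, the identities
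\[
[w\wedge u,w'\wedge u]=|u|^2\,w\wedge w',\qquad [w\wedge u,w\wedge u']=|w|^2\,u\wedge u',
\]
for $w,w'\in W$ and $u,u'\in U$, show that $\fg_1$ generates $\so(E)$.
\end{proof}

\section{The proof of the skew-torsion holonomy theorem}

We keep the notation of Section 3. It remains to study the case $W=V$.

\begin{prop}\label{line}
If $W=V$ and $\dim V>3$, then $\cP=\R T$ and $\fg=\fh$.
\end{prop}

\begin{proof}
By the choice of $T$, every non-zero $S\in\cP$ has zero kernel. So Lemma \ref{bracket} applies to all of them:
\begin{equation}\label{jacobi}
S_x\cdot S=0\qquad\text{for all }S\in\cP,\ x\in V.
\end{equation}
By (F3), choose $y\in V$ such that $A=T_y$ has at least two distinct eigenvalues $i\beta$ with $\beta>0$. Let $a$ be the largest such $\beta$. The main point is to prove that $A\cdot\cP=0$.

Suppose that this is false. Extend all the operations complex multilinearly. As $A$ is skew-symmetric on $\cP$, there is a largest $\mu>0$ such that $A\cdot Z=i\mu Z$ for some non-zero $Z\in\cP^\C$. We claim that
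\begin{equation}\label{claim}
Au=i\beta u,\quad 0\neq u\in V^\C,\quad \beta>0,\quad \beta+\mu>a\qquad\Longrightarrow\qquad\beta=\mu .
\end{equation}

We first show that $Z_u=0$. By \eqref{action}, $[A,Z_u]=i(\mu+\beta)Z_u$. Since $A\cdot T=0$, the form $Z_u\cdot T\in\cP^\C$ satisfies
\[
A\cdot(Z_u\cdot T)=i(\mu+\beta)\,Z_u\cdot T,
\]
so it is zero by the maximality of $\mu$. By (F1), $Z_u=T_w$ for some $w\in V^\C$. As $T_{Aw}=[A,T_w]$ and $\ker T=0$, we get $Aw=i(\mu+\beta)w$. But $\mu+\beta>a$, so $w=0$. Thus $Z_u=0$, and by conjugation $\bar Z_{\bar u}=0$.

Now consider the real form $R=Z+\bar Z\in\cP$. It is not zero, because $Z$ and $\bar Z$ have different eigenvalues. So its kernel is zero, and $R_u\neq0$. Since $R_u=\bar Z_u$, we have
\[
[A,R_u]=i(\beta-\mu)R_u,\qquad R_u\bar u=\bar Z_u\bar u=-\bar Z_{\bar u}u=0.
\]
The Jacobi identity \eqref{jacobi} for $R$ gives $[R_u,R_{\bar u}]=R_{R_u\bar u}=0$. Hence
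\[
i(\beta-\mu)\tr(R_uR_{\bar u})=\tr([A,R_u]R_{\bar u})=\tr(A[R_u,R_{\bar u}])=0 .
\]
But $-R_{\bar u}$ is the Hermitian adjoint of $R_u$, so $\tr(R_uR_{\bar u})\neq0$. This proves \eqref{claim}.

Taking $\beta=a$ in \eqref{claim}, we obtain $\mu=a$. Then the condition $\beta+\mu>a$ holds for every $\beta>0$, and \eqref{claim} says that $ia$ is the only eigenvalue of $A$ with positive imaginary part. This contradicts the choice of $y$. Hence $A\cdot\cP=0$.

Since $\fh$ is simple and $A\neq0$, it follows that $\fh\cdot\cP=0$. Let $S\in\cP$. Polarizing \eqref{jacobi}, we get $S_x\cdot T=-T_x\cdot S=0$. By (F1), $S_x=T_{\ell x}$ for a linear map $\ell\colon V\to V$. This map commutes with $\fh$, because $S$ and $T$ are both $\fh$-invariant. By (F2) it is a scalar, and so $\cP=\R T$. Finally, $\fg$ acts skew-symmetrically on this line, so $\fg\cdot T=0$. By (F1), $\fg=\fh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
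Let $\fg=\Lie(G)$. Then $\fg$ is irreducible, $\fg\neq\so(V)$ and $0\neq\Theta\in\cP$. Choose $T$ as in Section 3. The second case of Proposition \ref{dichotomy} would give $E=V$ and $\fg=\so(V)$. So $W$ is invariant, and $W=V$. Moreover $\dim V>3$, since otherwise $\fh=\so(V)$.

By Proposition \ref{line}, $\cP=\R T$, which is (iii), and we may take $T=\Theta$. Lemma \ref{bracket} and (F3) give (i). Since $G$ is connected and $\fg=\fh=\ad(V)$, we have (ii), and so $G$ fixes $\Theta$. By (i) there are orthonormal vectors $x,y$ with $[x,y]=0$. Then $\langle[z,x],y\rangle=\langle z,[x,y]\rangle=0$ for all $z$. So $y$ is tangent to the unit sphere at $x$ and normal to the orbit $G\cdot x$, and $G$ is not transitive.
\end{proof}

\begin{nota}
In Proposition \ref{line}, the identity \eqref{jacobi} alone would not suffice. For $\fg=\so(4)$ every element of $\cP=\Lambda^3\R^4$ is a Lie bracket (cf.\ \cite[Section 4]{OR}). These brackets have non-zero kernel, so this example is covered by Proposition \ref{dichotomy}.
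\end{nota}

\section{Applications to naturally reductive spaces}

Let $M$ be a compact connected Riemannian manifold with Levi-Civita connection $\nabla$. Let $I$ be the identity component of its isometry group and $\iso$ the Lie algebra of Killing fields. Fix $p\in M$ and put $V=T_pM$. Let $K\subset\SO(V)$ be the identity component of the isotropy group $I_p$. A Killing field $X$ is determined by its \emph{initial conditions} $(X(p),(\nabla X)_p)\in V\oplus\so(V)$, and
\[
\fk:=\Lie(K)=\{(\nabla X)_p: X\in\iso,\ X(p)=0\}.
\]

A naturally reductive presentation of $M$ consists of a transitive Lie group $G$ of isometries and an $\Ad(G_p)$-invariant complement $\fm$ of $\Lie(G_p)$ in $\Lie(G)$, such that the curves $\exp(t\xi)\cdot p$, $\xi\in\fm$, are geodesics. By conjugating $\fm$, any point can serve as the base point. For $v\in V$, let $\tilde v$ be the Killing field induced by $\fm$ with $\tilde v(p)=v$. The canonical connection is the $G$-invariant connection with $\nabla^c_vY=[\tilde v,Y](p)$. So $D=(\nabla-\nabla^c)_p$ is given by $D_v=(\nabla\tilde v)_p$. The condition on geodesics gives $D_vv=0$, so $D$ is a $3$-form.

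Let $\cA$ be the set of all $3$-forms $D$ on $V$ such that, for every $v$, the pair $(v,D_v)$ is the initial condition of a Killing field. Each canonical connection gives an element of $\cA$. When $\cA$ is non-empty, it is a $K$-invariant affine space with direction $\cP(\fk)$; compare \cite[Section 6]{OR}.

From now on we assume the hypotheses of Theorem \ref{unique}, and we choose $p$ where the two connections differ. Then $\cP(\fk)\neq0$, and we take $T$, $W$ and $\fh$ as in Section 3, with $\fg=\fk$. We let $D$ be the element of $\cA$ of least norm. It is fixed by $K$, and
\begin{equation}\label{killing}
(\nabla X)_p\in D_{X(p)}+\fk\qquad\text{for all }X\in\iso .
\end{equation}

\begin{lema}\label{irreducible}
The group $K$ acts irreducibly on $V$.
\end{lema}

\begin{proof}
By Proposition \ref{dichotomy}, there are a $\fk$-invariant subspace $E\neq0$ and a subalgebra $\fl\subset\fk$ such that $\fl$ annihilates $E^\perp$, is irreducible on $E$, and commutes only with the scalars on $E$. Indeed, take $E=W$ and $\fl=\fh$ in the first case, and $\fl=\so(E)$ in the second.

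Let $z\in E^\perp$. For $B\in\fl$ we have $[B,D_z]=D_{Bz}=0$. So $D_z$ preserves $E$, which is the span of $\fl V$, and is a scalar on it. Being skew-symmetric, it vanishes on $E$. Hence $\langle D_ve,z\rangle=-\langle D_ze,v\rangle=0$ for all $v\in V$ and $e\in E$, that is, every $D_v$ preserves $E$. By \eqref{killing}, $(\nabla X)_p$ preserves $E$ for every Killing field $X$.

We conclude with an argument that goes back to Kostant \cite{K1}. On the Riemannian covering $I/K$ of $M$, extend $E$ to an $I$-invariant distribution. If $Y$ is a section of it and $X\in\iso$, then $[X,Y]$ is also a section. So $\nabla_XY=[X,Y]+\nabla_YX$ lies in $E$ at the base point. By homogeneity the distribution is parallel. Since $M$ is locally irreducible, $E=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $n=\dim M$. If $K=\SO(V)$, then $\dim I=n(n+1)/2$. A connected Riemannian $n$-manifold whose isometry group has this dimension is a Euclidean space, a hyperbolic space, a sphere or a real projective space \cite[Chapter II, Theorem 3.1]{Kob}. Since $M$ is compact, this case is settled.

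Otherwise, Lemma \ref{irreducible} and Theorem \ref{main} show that $W=V$, $\fk=\fh$ and $\cP(\fk)=\R T$. Observe that every $\fh$-equivariant linear map $\phi\colon V\to\so(V)$ is a multiple of $T$. Indeed, $\cC(\phi(x))=c\,\phi(x)$ by \eqref{c}, so Lemma \ref{casimir} gives $\phi(x)\in\fh$, and (F2) applies. Taking adjoints, every equivariant map $\Lambda^2V\to V$ is a multiple of the bracket.

In particular $D\in\R T=\cP(\fk)$, and so $0\in\cA$. Hence $\iso$ is spanned by the Killing fields $X_v$ and $Y_v$, $v\in V$, with initial conditions $(v,0)$ and $(0,-T_v)$ respectively. Their brackets are
\[
[Y_u,Y_v]=Y_{[u,v]},\qquad [Y_u,X_v]=X_{[u,v]},\qquad [X_u,X_v]=\varepsilon\,Y_{[u,v]}
\]
for some $\varepsilon\in\R$. The first two formulas hold because $\ad Y_u$ acts on initial conditions as $T_u$. For the third, $[X_u,X_v]$ vanishes at $p$, so it equals $Y_{\psi(u,v)}$ for an equivariant map $\psi\colon\Lambda^2V\to V$. Since $I$ is compact and $\ad X_v\neq0$ for $v\neq0$, we have $0>\tr\big((\ad X_v)^2\big)=2\varepsilon\tr(T_v^2)$. So $\varepsilon>0$.

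It follows that $\iso_\pm=\{Y_v\pm\varepsilon^{-1/2}X_v:v\in V\}$ are commuting ideals of $\iso$, both isomorphic to the compact simple Lie algebra $V$. The corresponding connected subgroups $I_\pm$ of $I$ are compact and have open orbits through $p$, so they are transitive. An element of $I_+$ that fixes $p$ also fixes every point of $I_-\cdot p=M$, and so it is trivial. Thus $g\mapsto g\cdot p$ identifies $M$ with the compact simple Lie group $I_+$, endowed with a left-invariant metric. Given $h\in I_+$, choose $k\in I_-$ with $k\cdot p=h\cdot p$. Then $k\cdot(g\cdot p)=gh\cdot p$ for all $g\in I_+$. So the right translations are isometries, and the metric is bi-invariant.
\end{proof}

\begin{nota}
An isometry carries canonical connections to canonical connections. So, apart from the exceptions in Theorem \ref{unique}, every isometry is affine for $\nabla^c$. This is the starting point for the computation of isometry groups in \cite{OR}. For non-compact spaces see \cite{OR2}.
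\end{nota}

\end{document}
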